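\documentclass[12pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\CI}{\mathit{CI}}
\newcommand{\one}{\mathbf{1}}

\title{Static and dynamic effects of homophily:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bizzarri, Panebianco and Pin showed that, in an SIS model with two unequally vaccinated groups, steady-state infection rises with homophily when homophily is low and falls when it is high, while the cumulative infection caused by an outbreak does the reverse. We give a short proof, based on an identity that links the two measures. The proof also shows that steady-state infection is always single-peaked, and that cumulative infection increases everywhere beyond the peak. The peak is interior exactly when the recovery rate is below the geometric mean of the two unvaccinated shares.
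\end{abstract}

{\small\noindent\textbf{JEL codes:} D85, I12.}

\section{Introduction}

A change in who meets whom affects both the level at which a disease settles and the way a population absorbs an outbreak. The main result of \citet{BPP}, henceforth BPP, is that these two effects can have opposite signs. They consider two groups with given, different vaccination rates, and a homophily parameter $h$. Steady-state infection increases in $h$ near $0$ and decreases near $1$ (their Proposition 2). The discounted cumulative infection $\CI$ that follows a small outbreak decreases near $0$ and increases near $1$ (their Proposition 3).\footnote{Numbering refers to the arXiv version. The printed statement of Proposition 3 has its two signs interchanged. We use the signs given in the abstract, the introduction and the proof of that proposition.}

The laborious part of their proof concerns $\CI$. They differentiate the resolvent of the Jacobian and split the effect of $h$ into a direct and an indirect part. They then evaluate three partial derivatives in closed form at each endpoint and compare the resulting rational functions, with a case distinction on the recovery rate.

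This paper replaces those calculations by the identity
\[
\frac{r}{\CI}=\text{constant}+2\bar\rho-q(1-q)\,T ,
\]
valid for all $h$. Here $r$ is the discount rate, $\bar\rho$ is steady-state infection, $q$ and $1-q$ are the group sizes, and $T$ is a single fraction built from the gaps between the groups. The identity comes from averaging two linear equations. When $\bar\rho$ falls, the numerator of $T$ rises and its denominator falls, so $\CI$ rises. At $h=0$, a one-line bound shows that the term $2\bar\rho$ dominates. The steady state is treated by averaging as well, and we never need an explicit inverse of the Jacobian or a derivative of a matrix.

The argument also determines the range in which the result holds. Let $\mu$ be the recovery rate, $x_a<x_v$ the vaccination rates, and $x$ their average. BPP assume $\mu<1-x$, but their computations at $h=1$ treat the disease as endemic in both isolated groups, which requires $\mu<1-x_v$. Under their standing assumption, we prove that the theorem holds if and only if
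\begin{equation}\label{cond}
\mu^2<(1-x_a)(1-x_v).
\end{equation}
This includes all $\mu\le 1-x_v$. The statements about low homophily do not need \eqref{cond}. We also obtain uniqueness of the maximum of $\bar\rho$ without the extra hypothesis $\mu<(1-x)^2/(1-x_a)$ used by BPP.

\subsection*{Related literature}

The paper draws on two lines of work. The first concerns contagion between groups. The model is that of BPP, who build on \citet{GR}. \citet{JLP} study how homophily affects the epidemic threshold. Non-monotonic effects of mixing were found by \citet{IIL} in an SIS model, and by \citet{BSA} and \citet{HRKS} for outbreak sizes under imperfect vaccines. From BPP we keep the resolvent expression for $\CI$, the ordering of the groups, the monotonicity of infection in the less vaccinated group, and the criterion for the sign of $\bar\rho'$. All of these are proved again below, and no result of theirs is assumed.

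The second line studies how dispersal affects the equilibrium size of a population \citep{Lou,ALS,GL}. Summing the equilibrium equations so that the coupling terms cancel is a standard device there, and \citet{GL} classify the dependence of total biomass on dispersal in the two-patch logistic model. Our elimination of the group-level cumulative infections is an instance of the rank-one argument of \citet{SM}. What we add is the resulting identity for $\CI$ and the monotonicity argument that it allows.

\bigskip

Section \ref{sec:model} sets up the model. Section \ref{sec:main} states and explains the results, and Section \ref{sec:conclusion} concludes. Complete proofs are in Appendix \ref{app:proofs}.

\section{The Model}\label{sec:model}

There are two groups, $a$ and $v$, of masses $q\in(0,1)$ and $1-q$. Their vaccination rates satisfy $0<x_a<x_v<1$, and $n_g=1-x_g$ is the unvaccinated share of group $g$. For a pair $z=(z_a,z_v)$ we write
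\[
\bar z=qz_a+(1-q)z_v,\qquad \Delta z=z_a-z_v,\qquad \tilde z_g=hz_g+(1-h)\bar z .
\]
Thus $\tilde z_g$ is the average of $z$ over the contacts of a member of $g$, a fraction $h$ of which are reserved to her own group. The pair $\tilde z$ has average $\bar z$ and gap $h\Delta z$. Products and quotients of pairs are taken componentwise. With $\kappa=q(1-q)$, we have
\begin{equation}\label{cov}
\overline{yz}=\bar y\,\bar z+\kappa\,\Delta y\,\Delta z .
\end{equation}

\subsection{The dynamical system}

Let $\rho_g$ and $S_g=n_g-\rho_g$ be the infected and susceptible shares of group $g$. They evolve according to
\begin{equation}\label{sis}
\dot\rho_g=S_g\tilde\rho_g-\mu\rho_g .
\end{equation}
As in BPP, we assume throughout that $0<\mu<\bar n=1-x$, and we set $m=\bar n-\mu>0$. The Jacobian $J$ of \eqref{sis} acts by
\begin{equation}\label{jac}
(Jz)_g=S_g\tilde z_g-(\mu+\tilde\rho_g)z_g .
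\end{equation}
The following standard facts ensure that the objects we study are well defined.

\begin{prop}[Endemic steady state]\label{prop:exist}
For every $h\in[0,1)$, system \eqref{sis} has exactly one steady state with $0<\rho_g<n_g$ for both groups. It is a smooth function of $h$, and the eigenvalues of $J$ at this point have negative real parts.
\end{prop}

From now on all variables are evaluated at this steady state, and a prime denotes the total derivative with respect to $h$.

\subsection{Cumulative infection}

An outbreak raises infection by the same small amount in both groups. Under the linearized dynamics, the deviation at time $t$ per unit of outbreak is $e^{tJ}\one$, where $\one=(1,1)$.

\begin{defi}[Cumulative infection]
For a discount rate $r>0$, cumulative infection is $\CI=\bar c$, where
\[
c=r\int_0^\infty e^{-rt}e^{tJ}\one\,\mathrm{d}t=r(rI-J)^{-1}\one .
\]
\end{defi}

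\section{Steady state and cumulative infection}\label{sec:main}

The two propositions of this section together give the main theorem of BPP.

\subsection{Homophily and the steady state}

\begin{prop}[Static effect]\label{prop:steady}
There is $h^*\in(0,1]$ such that $\bar\rho'>0$ on $[0,h^*)$ and $\bar\rho'<0$ on $(h^*,1)$. Moreover, $h^*<1$ if and only if $\mu^2<n_an_v$.
\end{prop}

The intuition is that homophily only redistributes exposure: the average of $\tilde\rho_g-\rho_g$ is zero for every $h$. In a steady state, one more unit of infection in group $g$ requires $\mu n_g/S_g^2$ more units of exposure. Homophily moves exposure toward group $a$, and this raises total infection as long as the requirement is lower in $a$ than in $v$. Once the ranking is reversed, infection rises in $a$ and falls in $v$, which reinforces the new ranking. So the reversal happens at most once.

\subsection{Homophily and cumulative infection}

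\begin{prop}[Dynamic effect]\label{prop:cum}
For every $r>0$, we have $\CI'<0$ for all sufficiently small $h$, and $\CI'>0$ for all $h\in[h^*,1)$.
\end{prop}

For intuition, take $h=0$. Total infection then follows the logistic equation $\dot y=y(m-y)$. A small deviation from the steady state $\bar\rho$ decays at rate $2\bar\rho-m$, so $r/\CI=r+2\bar\rho-m$. For general $h$, this formula needs only one correction. Let
\[
b_g=\mu+\tilde\rho_g-S_g,\qquad D_g=r+\mu+\tilde\rho_g-hS_g ,
\]
so that $b_g$ is the initial rate of decay of the outbreak in group $g$. We show that
\begin{equation}\label{key}
\frac{r}{\CI}=r+2\bar\rho-m-\kappa T,
\qquad
T=\frac{\Delta b\,\Delta D}{D_v+(1-q)\Delta D}.
\end{equation}
Beyond $h^*$, homophily lowers the average decay rate $\bar b=2\bar\rho-m$ and widens the gap between the groups. Both changes raise $\CI$.

\begin{remark}[Condition \eqref{cond} cannot be dropped]
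If \eqref{cond} fails, Proposition \ref{prop:steady} shows that $\bar\rho$ increases on all of $[0,1)$. (BPP observe this behavior in the corner case $x_v=1$.) The claim that $\CI$ increases near $h=1$ can then fail too. Take $n_a=q=3/4$, $n_v=1/4$ and $\mu=1/2<\bar n=5/8$. By \eqref{limits} below, $\rho\to(1/4,0)$ as $h\to1$. At that point $J=-I/4$, so the steady state is smooth up to $h=1$. Differentiating the steady-state equation there gives $\rho_g'=4S_g(\rho_g-\bar\rho)$, whence $\bar\rho'=3/64$. Also $\Delta b=\Delta D=0$, so $T'=0$. By \eqref{key}, $\CI'<0$ near $h=1$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The opposite responses of the two measures of infection both appear in identity \eqref{key}: the reciprocal of cumulative infection increases with steady-state infection, up to one correction term. The correction is too weak to change the sign at low homophily, and it reinforces the effect beyond the peak. We have not addressed whether $\CI$ has a unique minimum, nor the extensions of BPP to endogenous vaccination.

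\appendix
\numberwithin{equation}{section}

\section{Proofs}\label{app:proofs}

\subsection{Proofs of Section \ref{sec:model}}

\subsubsection*{Proof of Proposition \ref{prop:exist}}

Like BPP, we use the classical threshold theorem of \citet[Theorem 3.1]{LY}. It concerns the system $\dot y_i=(n_i-y_i)(Qy)_i-\mu y_i$, with $n_i,\mu>0$ and $Q$ nonnegative and irreducible. If $M=\operatorname{diag}(n)Q$ has a real eigenvalue larger than $\mu$, then there is exactly one nonzero steady state in $\prod_i[0,n_i]$, and it is interior.

\begin{proof}
Here $Qz=\tilde z$, and $Q$ has positive entries for $h<1$. The matrix $M$ has trace $h(n_a+n_v)+(1-h)\bar n$ and determinant $hn_an_v$. Hence
\[
\det(\bar nI-M)=h(\bar n-n_a)(\bar n-n_v)\le0 ,
\]
so $M$ has a real eigenvalue at least $\bar n>\mu$. This gives existence and uniqueness. At the steady state, $(J\rho)_g=-\tilde\rho_g\rho_g<0$. So $\operatorname{diag}(\rho)^{-1}J\operatorname{diag}(\rho)$ has positive off-diagonal entries and negative row sums, and by Gershgorin's theorem its eigenvalues have negative real parts. Smoothness follows from the implicit function theorem.
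\end{proof}

\subsection{Proofs of Section \ref{sec:main}}

\subsubsection*{Proof of Proposition \ref{prop:steady}}

\begin{proof}
The steady-state equation $S_g\tilde\rho_g=\mu\rho_g$ can be written in two ways:
\begin{equation}\label{forms}
\frac{\mu}{S_g}=h+(1-h)\frac{\bar\rho}{\rho_g},
\qquad
\mu+\tilde\rho_g=\frac{\mu n_g}{S_g}.
\end{equation}
By the first form, $\Delta S$ and $\Delta\rho$ have the same sign. Their sum is $\Delta n>0$, so both are positive. The same form then gives $S_v<\mu$ and $hS_g<\mu$.

\medskip\noindent\textbf{Low homophily.}
Averaging the steady-state equation with \eqref{cov} gives $\bar\rho(\bar\rho-m)=\kappa h\,\Delta S\,\Delta\rho$. Thus $\bar\rho\ge m$ for all $h$, and
\begin{equation}\label{zero}
\bar\rho=m,\qquad \bar\rho'=\kappa\,\Delta S\,\Delta\rho/m>0\qquad\text{at }h=0 .
\end{equation}

\medskip\noindent\textbf{A single peak.}
Let $\ell_g=\mu n_g/S_g^2-1$. We have $\ell_v>0$, because $S_v<\mu$ and $S_v<n_v$. The second form in \eqref{forms} gives $\tilde\rho_g'=(1+\ell_g)\rho_g'$. Since $\tilde\rho$ and $\rho$ have the same average,
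\begin{equation}\label{balance}
q\ell_a\rho_a'+(1-q)\ell_v\rho_v'=0,
\qquad\text{that is,}\qquad
\ell_v\,\bar\rho'=-q\rho_a'\,\Delta\ell .
\end{equation}
The derivative $\rho_a'$ never vanishes. Otherwise $\rho_v'$, $\tilde\rho_a'$ and $\tilde\rho_v'$ would vanish with it, and differentiating $\Delta\tilde\rho=h\Delta\rho$ would give $\Delta\rho=0$. At $h=0$ we have $1+\ell_g=(\mu+m)/S_g$, so $\Delta\ell<0$, and then $\rho_a'>0$ by \eqref{zero} and \eqref{balance}. Hence $\rho_a'>0$ for all $h$, and $\bar\rho'$ has the sign of $-\Delta\ell$.

Wherever $\Delta\ell\ge0$, equation \eqref{balance} yields
\begin{equation}\label{beyond}
\ell_a\ge\ell_v>0,\qquad \rho_v'<0<\rho_a',\qquad \bar\rho'\le0 .
\end{equation}
At such a point $\Delta\ell'>0$, since $\ell_g'$ has the sign of $\rho_g'$. Let $h^*$ be the first zero of $\Delta\ell$, or $h^*=1$ if there is none. Then $\Delta\ell$ is negative before $h^*$, and positive and increasing after it. This proves the first claim, and shows that \eqref{beyond} holds on $[h^*,1)$.

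\medskip\noindent\textbf{When the peak is interior.}
As $h\to1$, we have $(\mu-S_g)(n_g-S_g)=S_g(\tilde\rho_g-\rho_g)\to0$. Since $n_a-S_a=\rho_a>m$ and $S_v<\min\{\mu,n_v\}$, it follows that
\begin{equation}\label{limits}
S_a\to\mu,\qquad S_v\to\min\{\mu,n_v\},\qquad
\Delta\ell\to\frac{n_a}{\mu}-\max\Big\{\frac{n_v}{\mu},\frac{\mu}{n_v}\Big\}.
\end{equation}
By the previous step, $h^*<1$ if and only if the last limit is positive. As $n_a>n_v$, this is equivalent to $\mu^2<n_an_v$.
\end{proof}

\subsubsection*{Proof of Proposition \ref{prop:cum}}

\begin{proof}
\textbf{The identity.}
By \eqref{jac}, row $g$ of $(rI-J)c=r\one$ reads
\[
D_g(c_g-\CI)+(r+b_g)\,\CI=r ,
\]
and $D_g>0$ because $hS_g<\mu$. Divide by $D_g$ and average. The first term disappears, so $\CI\neq0$ and, by \eqref{cov},
\[
\frac{r}{\CI}=\frac{\overline{(r+b)/D}}{\overline{1/D}}
=r+\bar b+\kappa\,\Delta b\,\frac{\Delta(1/D)}{\overline{1/D}}
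=r+\bar b-\frac{\kappa\,\Delta b\,\Delta D}{qD_v+(1-q)D_a}.
\]
Since $\bar b=2\bar\rho-m$, this is \eqref{key}. In particular, $\CI'$ has the sign of $\kappa T'-2\bar\rho'$. The gaps that enter $T$ are
\[
\Delta b=h\Delta\rho-\Delta S,\qquad
\Delta D=h(\Delta\rho-\Delta S)\ge\Delta b .
\]

\medskip\noindent\textbf{Low homophily.}
At $h=0$ we have $\Delta D=0$, $\Delta b=-\Delta S$, $D_v>\mu$ and $mS_g=\mu\rho_g$. Using \eqref{zero},
\[
\kappa T'=\frac{\kappa\,\Delta S\,(\Delta S-\Delta\rho)}{D_v}
<\frac{\kappa(\Delta S)^2}{\mu}
=\frac{\kappa\,\Delta S\,\Delta\rho}{m}=\bar\rho'<2\bar\rho' .
\]
So $\CI'<0$ at $h=0$ and, by continuity, for all small $h$.

\medskip\noindent\textbf{High homophily.}
Let $h\in[h^*,1)$, so that \eqref{beyond} holds. By \eqref{forms}, $b_g=S_g\ell_g$, and therefore $\Delta D\ge\Delta b>0$. Moreover, since $S_g'=-\rho_g'$,
\begin{align*}
\Delta b'&=\Delta\rho+(1+h)\Delta\rho'>0,\\
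\Delta D'&=\Delta D/h+2h\,\Delta\rho'>0,\\
D_v'&=(1+\ell_v+h)\rho_v'-S_v<0 .
\end{align*}
Thus $T=\Delta b/(1-q+D_v/\Delta D)$ has a positive, rising numerator and a positive, falling denominator. Hence $T'>0\ge\bar\rho'$, and $\CI'>0$.
\end{proof}

\begin{remark}[The endpoint $h=1$]
An interior steady state exists at $h=1$ only if $\mu<n_v$. It is then $\rho_g=n_g-\mu$, and $J=-\operatorname{diag}(\rho)$ is invertible, so the steady state is smooth on $[0,1]$. At this point $S_a=S_v=\mu$ and $\ell_g=n_g/\mu-1$. The inequalities $\ell_a>\ell_v>0$, $\Delta\rho>0$, $\Delta b>0$ and $D_g>0$ therefore still hold, and the same steps give $\bar\rho'(1)<0<\CI'(1)$.
\end{remark}

\end{document}
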